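\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[authoryear,round]{natbib}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\DeclareMathOperator{\Rev}{Rev}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title{Fault-Tolerant Mechanisms Under Common Valuation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A common-value good is sold to buyers of whom only an unknown subset optimize. The others may behave in any way. We show that one finite mechanism guarantees, up to an arbitrarily small error, the optimal revenue guarantee of a designer who knows the prior, knows who optimizes, and excludes everyone else. This holds simultaneously for all priors, all information structures, all equilibria, and all sets of at least two optimizing buyers. The restriction to at least two cannot be dropped, even when the prior is known.
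\end{abstract}

\section{Introduction}

This paper is about selling a common-value good when the designer cannot count on every participant to behave as the theory predicts. Some participants make mistakes, some collude, and some have motives that the model leaves out. We ask what it costs the designer not to know who they are, or how many there are.

\citet{Du} evaluates a mechanism by its revenue guarantee, the lowest expected revenue over information structures and equilibria. His exponential price mechanism has the best guarantee for one buyer, and its guarantee tends to the full surplus as the number of buyers grows. \citet{BBM} find the optimal guarantee for two buyers and two values. \citet{BD} solve the problem for any number $K$ of buyers: a proportional auction is optimal, and its shortfall from the full surplus is $O(1/\sqrt K)$. Write $\Pi_K(p)$ for the optimal guarantee under the prior $p$. These optimal auctions are tuned to $K$ and $p$, and their guarantees are proved under the hypothesis that every participant best responds.

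We obtain the same guarantee without this hypothesis and without the tuning. For any number of participants and any $\epsilon>0$, there is a single finite mechanism with the following property. Whenever some $K\ge2$ participants best respond, expected revenue is at least $\Pi_K(p)-\epsilon$, whatever the prior $p$ is and whatever the others do. The others may know the value and coordinate to minimize revenue. Since they may also stay out, no mechanism guarantees more than $\Pi_K(p)$. To our knowledge the result is new even for a known prior.

It is natural to ask for the same statement for all $K\ge1$, at least when the prior is known. We prove that it is false. There is a prior under which a mechanism that is nearly optimal when two buyers optimize cannot also be nearly optimal when either one optimizes alone.

Our mechanism can be outlined as follows. A \emph{label} names a group of buyers together with a proportional auction for that group. A buyer's message is a finite word whose letters are labels of groups that contain him. The beginnings of the words drive a lottery that selects disjoint groups, and the remaining letters determine the bids. An ascending clock then divides the good among the selected groups.

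Implementation with faulty players was introduced by \citet{Eliaz}, whose non-faulty players must respond optimally to any behavior of the faulty ones. Our optimizing buyers are ordinary Bayesians. Benchmarks based on an unknown set of well-behaved bidders appear, with private values, in \citet{MV} and \citet{ADK}. With a common value the other bidders also create adverse selection, so they can do harm without changing anyone's value. \citet{CR} and \citet{Brooks} study designers who learn the prior from the buyers. \citet{BDF} combine proportional auctions in rounds for a different purpose, namely to sell to optimizing buyers with known and unequal expected values.

Our proof starts from Du's duality approach, from the dual reductions of \citet{Myerson97}, \citet[Section 5.1]{Du} and \citet{BDdual}, and from the proportional form of \citet{BD}. Two further steps are needed. One is the clock, which uses ironing in the manner of \citet{Myerson81}. The other is a description of all obstructions to finding suitable payments. As in \citet{CM}, payments come from a theorem of the alternative. Because different buyers' deviations commute, an extreme-point argument in the style of \citet{CD} reduces the obstructions to a finite-dimensional family.

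\section{Model}

\subsubsection*{Information}

There is one good and a set $\mathcal I=\{1,\dots,I\}$ of buyers. The common value $v$ has a prior $p\in\Delta([0,1])$. Buyers may receive any signals about $v$ and about one another. The designer knows neither the prior nor the signal structure.

\subsubsection*{Mechanism}

A mechanism $\M$ has finite message sets $M_i$, with product $M$, allocations $q_i:M\to[0,1]$ with $\sum_iq_i\le1$, and payments $P_i:M\to\R$. Each buyer has an opt-out message at which $q_i=P_i=0$, regardless of the other messages. An optimizing buyer has utility $U_i(v,m)=vq_i(m)-P_i(m)$. Revenue is $\sum_iP_i(m)$; thus all buyers pay what they are charged.

\subsubsection*{Equilibrium}

Let $S\subseteq\mathcal I$ be nonempty. A distribution $\mu\in\Delta([0,1]\times M)$ is an \emph{$S$-equilibrium} under $p$ if its first marginal is $p$ and
\[
\E_\mu\big[U_i(v,d(m_i),m_{-i})-U_i(v,m)\big]\le0
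\quad\text{for all } i\in S \text{ and } d:M_i\to M_i .
\]
This condition holds whenever the members of $S$, given their signals, best respond to the true distribution of the value and the other messages. Nothing is required of the buyers outside $S$. For $S=\mathcal I$ it is the Bayes correlated equilibrium of \citet{BM}. An $S$-equilibrium exists because the game is finite.

\subsubsection*{Designer's problem}

Let $G(\M,S,p)$ be the infimum of expected revenue over $S$-equilibria under $p$. The optimal guarantee with $K$ buyers, all of whom optimize, is
\[
\Pi_K(p)=\sup_{\M\text{ for $K$ buyers}}G(\M,\{1,\dots,K\},p).
\]
If the buyers outside $S$ opt out, what remains is a mechanism for $|S|$ buyers. Hence
\begin{equation}\label{upper}
G(\M,S,p)\le\Pi_{|S|}(p).
\end{equation}
The designer would like one mechanism that makes \eqref{upper} nearly tight for all $S$ and $p$.

\section{Main Results}

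\begin{theorem}\label{main}
For every $I\ge2$ and $\epsilon>0$ there is a mechanism $\M$ such that
\[
G(\M,S,p)\ge\Pi_{|S|}(p)-\epsilon
\]
for every prior $p\in\Delta([0,1])$ and every $S\subseteq\mathcal I$ with $|S|\ge2$.
\end{theorem}

In particular, by Lemma \ref{cert}(c) below, expected revenue is at least
\begin{equation}\label{rate}
\E_p[v]-\frac1{\sqrt{2\pi(|S|-1)}}-\epsilon .
\end{equation}
So convergence to the full surplus requires only that the \emph{number} of optimizing buyers grow. They may be a vanishing fraction of the participants.

The second result shows that the range of sets in Theorem \ref{main} cannot be extended to all nonempty sets, even if the mechanism may depend on the prior.

\begin{theorem}\label{imposs}
There are a prior $p$ and $\epsilon_0>0$ such that, for every $I\ge2$ and every mechanism $\M$, at least one of the sets $S=\{1\},\{2\},\{1,2\}$ satisfies
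\[
G(\M,S,p)\le\Pi_{|S|}(p)-\epsilon_0 .
\]
\end{theorem}

\section{Duality Approach to Fault Tolerance}

\subsection{Certificates}

Let $\Gamma_K$ be a random variable with density $g_K(s)=s^{K-1}e^{-s}/(K-1)!$. For a Lipschitz function $f$ on $[0,\infty)$ with $f(0)=0$, put $D_Kf(s)=f'(s)+(K-1)f(s)/s$. Integration by parts gives
\begin{equation}\label{parts}
\vartheta\,\E[D_Kf(\vartheta\Gamma_K)]=\E[f(\vartheta\Gamma_K)],\qquad\vartheta>0 .
\end{equation}

\begin{definition}
A \emph{$K$-certificate} consists of bounded Lipschitz functions $Q:[0,\infty)\to[0,1]$ and $T:[0,\infty)\to\R$ with $Q(0)=T(0)=0$, and a continuous $\gamma:[0,1]\to\R$, such that for almost every $s$,
\begin{equation}\label{certdef}
T(s)+vD_KQ(s)-D_KT(s)\ge\gamma(v)\qquad\text{for all }v\in[0,1].
\end{equation}
\end{definition}

Here $Q$ and $T$ are the total allocation and total payment of a proportional auction, as functions of the total bid. The left side of \eqref{certdef} is Du's virtual revenue when each buyer raises his bid at unit rate. With
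\[
h(z)=\min_{v\in[0,1]}\,\big(vz-\gamma(v)\big),
\]
condition \eqref{certdef} reads
\begin{equation}\label{hform}
h(D_KQ)\ge D_KT-T .
\end{equation}
The function $h$ is concave and 1-Lipschitz. Integrating \eqref{certdef} against $g_K$ gives $\gamma\le1$, so $h(0)\ge-1$.

Let $\Psi_K(p)$ be the supremum of $\int\gamma\,dp$ over $K$-certificates. The next lemma is proved in the Appendix. Parts (a) and (c) are versions of results in \citet{BD,BDdual}.

\begin{lemma}\label{cert}
Let $K\ge2$.
\begin{enumerate}
\item[(a)] $\Psi_K(p)\ge\Pi_K(p)$ for every $p$.
\item[(b)] For every $\epsilon>0$ there is a finite list of $K$-certificates such that, for every $p$, one of them has $\int\gamma\,dp\ge\Psi_K(p)-\epsilon$.
\item[(c)] If $w$ is nondecreasing and $w(\Gamma_K)$ has distribution $p$, then
\[
\Psi_K(p)\ge\E[w(\Gamma_{K-1})]\ge\E_p[v]-1/\sqrt{2\pi(K-1)} .
\]
\end{enumerate}
\end{lemma}

Until the end of the proof of Theorem \ref{main}, fix a finite set $J$ of \emph{labels}. Label $j$ consists of a set $S_j\subseteq\mathcal I$ of size $K_j\ge2$ and a $K_j$-certificate $(Q_j,T_j,\gamma_j)$, with associated function $h_j$. Several labels may have the same set. Let $J_i=\{j:i\in S_j\}$. Let $L$ be a Lipschitz constant for all the $Q_j$, and let $B>\max_j\sup|T_j|$.

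\subsection{A Clock for Disjoint Groups}

We first divide the good among disjoint groups whose bids have unknown scales.

\begin{lemma}\label{clock}
Let $\eta>0$, and let $F\subseteq J$ be such that the sets $S_j$, $j\in F$, are pairwise disjoint. Let each member $i$ of these sets submit a bid $y_i>0$. There are measurable shares $q_i^F(y)\ge0$, with sum at most one, that have the following properties.
\begin{enumerate}
\item[(a)] $q_i^F$ is $L$-Lipschitz in $y_i$ and tends to zero as $y_i\to0$.
\item[(b)] Put $z_j^F=\sum_{i\in S_j}\partial q_i^F/\partial y_i$. If the bids are independent and exponential, with mean $\vartheta_j>0$ in $S_j$, then
\[
\sum_{j\in F}\vartheta_j\E[h_j(z_j^F)]\ge-2\eta-(B+\eta)\Big|1-\sum_{j\in F}\vartheta_j\Big| .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The claim is trivial for empty $F$, so let $F$ be nonempty.

\emph{Step 1: thresholds.} Take prices $-B=b_0<\dots<b_R=B$ with gaps at most $\eta$. Let $s_j(r)$ minimize $\int_0^s(T_j-b_r)g_{K_j}$ over $s\in[0,\infty]$. Comparing the objectives at two prices shows that $s_j(r)$ is nondecreasing in $r$. Also $s_j(0)=0$ and $s_j(R)=\infty$.

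Drop the subscript $j$, and write $s=s(r)$ and $b=b_r$. Minimality gives
\begin{equation}\label{iron}
\int_x^s(T-b)g_K\le0\le\int_s^{x'}(T-b)g_K,\qquad x\le s\le x' .
\end{equation}
By integrating over $x$ or $x'$, the left inequality remains true with any nonnegative nondecreasing integrable weight, and the right one with any nonnegative nonincreasing integrable weight. We claim that
\begin{equation}\label{rest}
\begin{aligned}
&T(s)=b\ \text{ and }\ h\big(KQ(s)/s\big)\ge KT(s)/s-T(s)&&\text{if }0<s<\infty,\\
&h(0)\ge-b&&\text{if }s=\infty .
\end{aligned}
\end{equation}
In the first case $T(s)=b$ is the first-order condition. Average \eqref{hform} over $[0,s]$ with density $Kx^{K-1}/s^K$. The average of $D_Kf$ is $Kf(s)/s$. The average of $T$ is at most $b$, by \eqref{iron} with weight $e^x$. Jensen's inequality gives the claim. In the second case, take $\vartheta>1$. The weight $e^{(1-1/\vartheta)x}$ gives $\E[T(\vartheta\Gamma_K)]\le b$. By \eqref{parts}, \eqref{hform} and Jensen's inequality,
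\[
h\big(\E[Q(\vartheta\Gamma_K)]/\vartheta\big)\ge-(1-1/\vartheta)b .
\]
Now let $\vartheta\to\infty$.

\emph{Step 2: the clock.} Let $X_j=\sum_{i\in S_j}y_i$. Each group has a counter $\sigma_j\in[0,\infty]$, initially zero. In round $r=1,\dots,R$ the groups take turns in a fixed order. On its turn, group $j$'s counter rises continuously from $s_j(r-1)$ to $s_j(r)$. The clock stops as soon as
\[
\sum_{j\in F}X_j/\sigma_j=1 .
\]
This happens, because the sum falls continuously from $\infty$ to $0$. Let $b^*=b_r$ be the price of the round in which the clock stops. At the stopping state, give group $j$ the slice $a_j=X_j/\sigma_j$, and set
\[
q_i^F(y)=y_iQ_j(\sigma_j)/\sigma_j,\qquad i\in S_j,
\]
which is read as zero if $\sigma_j=\infty$. Group $j$ receives at most $a_j$, and $\sum_ja_j=1$.

\emph{Step 3: one group.} Fix $j$ and the bids of the other groups, and again drop the subscript $j$. We prove (a), and we show that for $X$ distributed as $\vartheta\Gamma_K$,
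\begin{equation}\label{group}
\vartheta\,\E[h(z^F)]\ge\E[(a-\vartheta)b^*]-\eta\,\E[a+\vartheta].
\end{equation}
Averaging \eqref{group} over the other bids and summing over groups proves (b), since $\sum_ja_j=1$ and $|b^*|\le B$.

Consider the residual supply $1-\sum_{l\ne j}X_l/\sigma_l$ along the whole path of the counters. Suppose it is nonpositive when $\sigma$ reaches $\infty$. Then the clock stops with $\sigma=\infty$ for every $X$. Hence $a=z^F=0$, and \eqref{group} follows from the second line of \eqref{rest}.

Otherwise, consider the part of the path on which $\sigma$ and the residual supply are both positive and finite. Their product rises continuously and strictly from $0$ to $\infty$, and the clock stops when it equals $X$. So $a$ and $\sigma$ are continuous in $X$, and the $X$-axis splits into finitely many intervals of two kinds.
\begin{itemize}
\item On a \emph{passive} interval, another counter is moving in some round $r$. Then $\sigma$ is constant, equal to $s(r-1)$ or $s(r)$.
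\item On an \emph{active} interval, $a$ is a positive constant, and $\sigma=X/a$ runs over the whole interval from $s(r-1)$ to $s(r)$.
\end{itemize}
In the interior of either kind of interval, $b^*=b_r$.

Put $\hat Q(X)=aQ(\sigma)$ and $\hat T(X)=aT(\sigma)$. The derivative of $\hat Q$ is $Q(\sigma)/\sigma$ on passive intervals and $Q'(\sigma)$ on active ones, and similarly for $\hat T$. Both functions are therefore Lipschitz, and both vanish at $0$. Since $q_i^F=y_i\hat Q(X)/X$,
\[
\frac{\partial q_i^F}{\partial y_i}=\Big(1-\frac{y_i}X\Big)\frac{\hat Q(X)}X+\frac{y_i}X\hat Q'(X).
\]
This proves (a) and shows that $z^F=D_K\hat Q$.

We have $h(D_K\hat Q)\ge D_K\hat T-T(\sigma)$ almost everywhere, by \eqref{rest} on passive intervals and by \eqref{hform} on active ones. Thus \eqref{parts} gives
\[
\vartheta\,\E[h(z^F)]\ge\E[(a-\vartheta)T(\sigma)].
\]
It remains to show that on each interval the conditional expectation of
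\[
(a-\vartheta)(T(\sigma)-b_r)+\eta|a-\vartheta|
\]
is nonnegative. On a passive interval this holds because $T(\sigma)\in\{b_{r-1},b_r\}$. On an active interval, $\sigma$ has density proportional to $g_K(\sigma)e^{(1-a/\vartheta)\sigma}$. If $a\ge\vartheta$, the right inequality of \eqref{iron} at $s(r-1)$ shows that $T(\sigma)$ has mean at least $b_{r-1}\ge b_r-\eta$. If $a<\vartheta$, the left inequality at $s(r)$ shows that its mean is at most $b_r$. This proves \eqref{group}.
\end{proof}

\subsection{Overlapping Groups}

Let $W_i$ be the set of finite words in the alphabet $J_i$, and let $W=\prod_iW_i$. The empty word will be the opt-out message. We write $|m_i|$ for the length of a word and $m_ij$ for the word with the letter $j$ appended.

For $\delta>0$ and $\theta\in\Delta(J)$, put $\Theta_i=\sum_{j\in J_i}\theta_j$ and define $\nu_\theta\in\Delta(W)$ as follows. The words are independent. Buyer $i$'s word is written one letter at a time: at each step it ends with probability $\delta/(\delta+\Theta_i)$, and continues with $j\in J_i$ with probability $\theta_j/(\delta+\Theta_i)$.

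\begin{lemma}\label{words}
For every $\epsilon>0$ there are $\delta>0$ and a feasible allocation $q$ on $W$, with $q_i=0$ when $m_i$ is empty, such that the functions
\[
Z_j(m)=\frac1\delta\sum_{i\in S_j}\big(q_i(m_ij,m_{-i})-q_i(m)\big)
\]
satisfy $\sum_j\theta_j\E_{\nu_\theta}[h_j(Z_j)]\ge-\epsilon$ for all $\theta\in\Delta(J)$.
\end{lemma}

\begin{proof}
Fix $\eta>0$ and an integer $k\ge1$. The \emph{prefix} of a word is its first $k$ letters, or the whole word if it is shorter. A word is \emph{long} if it has at least $k$ letters. A label is \emph{eligible} if all members of its set have long words. For a long word $m_i$ and $j\in J_i$, let $n_{ij}$ count the occurrences of $j$ after the prefix, and put
\[
f_{ij}=\frac{1+\text{number of occurrences of $j$ in the prefix}}k .
\]

\emph{Step 1: the allocation.} Start with weights $c_j=1$ for eligible labels and $c_j=0$ for the rest. Go through the buyers in order. At buyer $i$, if some label in $J_i$ has positive weight, draw one $j\in J_i$ with probability
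\[
\lambda_j=\frac{c_jf_{ij}}{\sum_{l\in J_i}c_lf_{il}} .
\]
Replace its weight by $c_j/\lambda_j$, and set the other weights in $J_i$ to zero. This lottery depends only on the prefixes, and each weight is a martingale. At the end, the labels in $F=\{j:c_j>0\}$ have disjoint sets.

For $j\in F$ and $i\in S_j$, draw $n_{ij}+1$ independent exponential variables with mean $c_j\delta$. Let $y_i$ be their sum, and let $y_i^-$ be the sum without the last one. Define
\[
q_i(m)=\frac{\E[q_i^F(y_i^-,y_{-i})\mid m]}{1+\rho},\qquad\rho=LI|J|\delta .
\]
Here $q_i^F$ is taken from Lemma \ref{clock}, and is zero if $y_i^-=0$ or if $i$ is in no selected group. By Lemma \ref{clock}(a) and $\E[c_j\mid m]\le1$, the numerators sum to at most $1+\rho$. So $q$ is feasible.

\emph{Step 2: deviations.} If $j$ is not eligible, then $Z_j(m)=0$. Indeed, appending $j$ to a long word changes only an unused count, and a buyer whose word has at most $k$ letters receives nothing.

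If $j$ is eligible, appending $j$ to $m_i$ matters only when $j\in F$, and then it replaces $y_i^-$ by $y_i$. For Lipschitz $\phi$ and exponential $\xi$ we have $\E[\phi(y+\xi)]-\phi(y)=\E[\xi]\,\E[\phi'(y+\xi)]$. Therefore
\[
(1+\rho)Z_j(m)=\E[c_jz_j^F(y)\mid m],
\]
where terms with $c_j=0$ are zero. Since $\E[c_j\mid m]=1$ and $|z_j^F|\le IL$, Jensen's inequality gives
\begin{equation}\label{jensen}
h_j(Z_j(m))\ge\E[c_jh_j(z_j^F(y))\mid m]-\rho IL .
\end{equation}

\emph{Step 3: the scales.} Now draw $m$ from $\nu_\theta$. Condition on the prefixes and the lottery. The counts $n_{ij}$ are geometric with mean $\theta_j/\delta$ and are independent across buyers. Hence the bids $y_i$ are independent exponentials, with mean $\vartheta_j=c_j(\theta_j+\delta)$ in $S_j$. To apply Lemma \ref{clock}(b), we show that $\sum_j\vartheta_j$ is close to one.

Buyer $i$'s word fails to be long with probability at most $k\delta/(\delta+\Theta_i)$. So
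\begin{equation}\label{inelig}
\sum_j\theta_j\Pr(j\text{ is not eligible})\le I|J|k\delta .
\end{equation}
This bounds $\E|1-\sum_jc_j\theta_j|$ at the start of the lottery.

Suppose a draw takes place at buyer $i$. Using the weights just before the draw, put $\hat\theta_j=\Theta_if_{ij}$, $C=\sum_{j\in J_i}c_j\theta_j$ and $\hat C=\sum_{j\in J_i}c_j\hat\theta_j$. Then $\lambda_j\hat C=c_j\hat\theta_j$. The expected absolute change of $\sum_jc_j\theta_j$ in this draw is
\[
\sum_{j\in J_i}|c_j\theta_j-\lambda_jC|
\le\sum_{j\in J_i}c_j|\theta_j-\hat\theta_j|+|C-\hat C|
\le2\sum_{j\in J_i}c_j|\theta_j-\hat\theta_j| .
\]
Given the prefixes, $c_j$ has mean at most one. Given that $m_i$ is long, $kf_{ij}-1$ is binomial with parameters $k$ and $\theta_j/\Theta_i$, so $|\theta_j-\hat\theta_j|$ has mean at most $2/\sqrt k$. Summing over the draws,
\[
\E\Big|1-\sum_j\vartheta_j\Big|\le|J|\delta+I|J|k\delta+\frac{4I|J|}{\sqrt k} .
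\]

Combine this with Lemma \ref{clock}(b), \eqref{jensen}, \eqref{inelig} and $h_j(0)\ge-1$. Replacing $\vartheta_j$ by $c_j\theta_j$ costs $O(\delta)$, because $h_j$ is bounded on $[-IL,IL]$. We obtain
\[
\sum_j\theta_j\E_{\nu_\theta}[h_j(Z_j)]\ge-2\eta-\frac{4(B+\eta)I|J|}{\sqrt k}-C'\delta,
\]
where $C'$ does not depend on $\theta$ or $\delta$. Choose $\eta$ small, then $k$ large, then $\delta$ small.
\end{proof}

\subsection{The Dual of the Payment Problem}

We now show why it is enough to consider the distributions $\nu_\theta$. For $i\in S_j$ and a nonnegative function $\nu$ on $W$, define
\[
(\A_{ij}\nu)(m)=\delta\sum_{u\in W_i}\nu(m_iju,m_{-i}).
\]
Operators that belong to different buyers commute. Call $\nu$ \emph{$j$-consistent} if $\A_{ij}\nu$ is the same for all $i\in S_j$, and then write $\A_j\nu$ for this function. Let
\[
\mathcal C=\Big\{\nu\in\Delta(W):\ \nu\text{ is $j$-consistent for all $j$, and }\sum_j\A_j\nu=\nu\Big\}.
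\]
The total mass of $\sum_{j\in J_i}\A_{ij}\nu$ is $\delta\E_\nu|m_i|$. Hence $\E_\nu|m_i|\le1/\delta$ on $\mathcal C$, and $\mathcal C$ is tight. It is also convex and closed in $\ell^1(W)$, so it is compact.

\begin{lemma}\label{extreme}
Every extreme point of $\mathcal C$ is $\nu_\theta$ for some $\theta\in\Delta(J)$.
\end{lemma}

\begin{proof}
Let $\nu$ be extreme and put $\omega_j=\A_j\nu$. Commutativity gives
\begin{equation}\label{comm}
\A_{il}\,\omega_j=\A_{i'j}\,\omega_l\qquad\text{for }i\in S_l,\ i'\in S_j,\ i\ne i' .
\end{equation}

\emph{Step 1. Let $\omega$ be a sum of $\omega_j$ over some labels with the same set $S$. If $\omega$ is $l$-consistent for every $l$, then it is a multiple of $\nu$.} Fix $i'\in S$. As $|S_l|\ge2$, we can compute each $\A_l\omega$ using a buyer other than $i'$. Then \eqref{comm} and $\sum_l\omega_l=\nu$ give $\sum_l\A_l\omega=\omega$. Thus $\omega$ and $\nu-\omega$ are nonnegative solutions of the homogeneous equations defining $\mathcal C$, and extremality gives the claim.

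\emph{Step 2. If $S_j\ne S_l$, then $\omega_j$ is $l$-consistent.} If there is $i'\in S_j\setminus S_l$, this is immediate from \eqref{comm}. Otherwise take $i_0\in S_l\setminus S_j$. For $i\in S_l$ choose $i'\in S_j\setminus\{i\}$. Then $\A_{il}\omega_j=\A_{i'j}\omega_l=\A_{i_0l}\omega_j$.

\emph{Step 3. The same holds if $S_j=S_l=S$.} Let $\omega_S$ be the sum of $\omega_j$ over all labels with set $S$. By Step 2 it is consistent for labels with other sets. It is also consistent for labels with set $S$, because $\nu$ is, and so is $\nu-\omega_S$ by Step 2. By Step 1, $\omega_S=t\nu$ for some $t\ge0$. If $t=0$ there is nothing to prove.

Otherwise fix distinct $i,i'\in S$. For the rest of this step all labels have set $S$. Put $\mathcal X_j=\A_{ij}/t$ and $\mathcal Y_j=\A_{i'j}/t$. Then $\mathcal X_j\nu=\mathcal Y_j\nu$ and $\sum_j\mathcal X_j\nu=\nu$. By commutativity,
\[
\nu_{j_1\dots j_n}:=\mathcal X_{j_n}\cdots\mathcal X_{j_1}\nu=\mathcal Y_{j_1}\cdots\mathcal Y_{j_n}\nu .
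\]
The second expression shows that $\sum_j\mathcal X_j$ fixes each of these functions. The first then shows that summing $\nu_{j_1\dots j_n}$ over any one index deletes that index.

So if $\nu(m)>0$, the numbers $\nu_{j_1\dots j_n}(m)/\nu(m)$ are the finite-dimensional distributions of an infinite random sequence all of whose subsequences have the same law. By the theorem of \citet{RN}, such a sequence is exchangeable. If $\nu(m)=0$, all the $\nu_{j_1\dots j_n}(m)$ vanish. Hence $\nu_{jl}=\nu_{lj}$, that is, $\mathcal X_l\mathcal X_j\nu=\mathcal Y_l\mathcal Y_j\nu$. This says that $\A_{il}\omega_j=\A_{i'l}\omega_j$.

\emph{Step 4.} By Steps 1--3, $\omega_j=\theta_j\nu$ for some $\theta\in\Delta(J)$. The definition of the operators gives
\begin{equation}\label{recur}
(\A_{ij}\nu)(m)=\delta\nu(m_ij,m_{-i})+\sum_{l\in J_i}(\A_{il}\nu)(m_ij,m_{-i}).
\end{equation}
Thus $\theta_j\nu(m)=(\delta+\Theta_i)\nu(m_ij,m_{-i})$, which forces $\nu=\nu_\theta$.
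\end{proof}

\subsection{Proof of Theorem \ref{main}}

For each $S$ with $|S|\ge2$, create one label for each certificate in the list of Lemma \ref{cert}(b) with $K=|S|$. Take $\delta$ and $q$ from Lemma \ref{words}. The functional
\[
\Phi(\nu)=\sum_j\sum_m(\A_j\nu)(m)\,h_j(Z_j(m))
\]
is affine on $\mathcal C$. It is continuous there, because $Z_j$ is bounded, $\A_j\nu\le\nu$, and $\mathcal C$ is tight. Lemmas \ref{words} and \ref{extreme} and the Krein--Milman theorem give
\begin{equation}\label{phi}
\Phi\ge-\epsilon\quad\text{on }\mathcal C .
\end{equation}

Let $M^n$ be the finite set of profiles of words of length at most $n$. For a function $f$ on $M^n$, put $\nabla_{ij}f(m)=(f(m_ij,m_{-i})-f(m))/\delta$ if $|m_i|<n$, and $\nabla_{ij}f(m)=0$ otherwise. Let $Z_j^n=\sum_{i\in S_j}\nabla_{ij}q_i$. We claim that for some $n$ there are payments, with $P_i=0$ when $m_i$ is empty, such that
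\begin{equation}\label{system}
\sum_{i\in\mathcal I}P_i(m)-\sum_{i\in S_j}\nabla_{ij}P_i(m)\ge-h_j(Z_j^n(m))-2\epsilon,\qquad j\in J,\ m\in M^n .
\end{equation}

Suppose not. For each $n$, Farkas' lemma gives multipliers $\omega_j^n(m)\ge0$, with total mass one, that cancel every payment variable and satisfy
\begin{equation}\label{farkas}
\sum_{j,m}\omega_j^n(m)h_j(Z_j^n(m))<-2\epsilon .
\end{equation}
Extend them by zero to $W$ and put $\nu^n=\sum_j\omega_j^n$. The cancellation of $P_i(m')$, where $m'=(m_ij,m_{-i})\in M^n$, reads
\[
\omega_j^n(m)=\delta\nu^n(m')+\mathbf 1\{|m_i'|<n\}\sum_{l\in J_i}\omega_l^n(m').
\]
By backward induction on $|m_i|$ and \eqref{recur}, $\omega_j^n(m)=(\A_{ij}\nu^n)(m)$ whenever $i\in S_j$ and $|m_i|<n$. For $|m_i|\ge n$ the right side is zero. Thus $\A_{ij}\nu^n\le\omega_j^n$, and so $\E_{\nu^n}|m_i|\le1/\delta$.

It follows that along a subsequence all the $\omega_j^n$ converge in $\ell^1$. The limit $\nu$ of $\nu^n$ lies in $\mathcal C$, and $\omega_j^n\to\A_j\nu$. The $Z_j^n$ are uniformly bounded and converge pointwise to $Z_j$. So \eqref{farkas} gives $\Phi(\nu)\le-2\epsilon$, contrary to \eqref{phi}. This proves the claim.

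Let $\M$ have messages $M^n$, allocation $q$, and payments that solve \eqref{system}. In any $S_j$-equilibrium, no member of $S_j$ gains by appending $j$ whenever there is room. Hence
\[
\E\sum_iP_i\ \ge\ \E\Big[\sum_iP_i+\sum_{i\in S_j}\nabla_{ij}U_i\Big]
\ \ge\ \E\big[vZ_j^n-h_j(Z_j^n)\big]-2\epsilon
\ \ge\ \int\gamma_j\,dp-2\epsilon .
\]
Given $S$ and $p$, choose the best label with set $S$. This yields $G(\M,S,p)\ge\Psi_{|S|}(p)-3\epsilon$. Since $\epsilon$ was arbitrary, Lemma \ref{cert}(a) completes the proof. \qed

\medskip
Together with \eqref{upper}, the proof shows that $\Psi_K=\Pi_K$ for $K\ge2$. So Lemma \ref{cert}(c) applies to $\Pi_K$, which gives \eqref{rate}.

\subsection{Proof of Theorem \ref{imposs}}

The idea is that reweighting a distribution by a function of buyer $i$'s signal leaves his beliefs unchanged. It therefore turns a $\{1,2\}$-equilibrium into an $\{i\}$-equilibrium. We apply this to a perturbation of the independent exponential signals of \citet{BD}. Buyers other than 1 and 2 opt out throughout. All constants below are independent of the mechanism.

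\emph{Step 1: the prior.} For $\kappa\in(20/21,1]$, let $w(s)=\min\{e^{\kappa(s-20)},1\}$, let $p$ be the law of $w(\Gamma_2)$, and put $\bar v_k=\E[w(\Gamma_k)]$. Let $r(\cdot)$ be the inverse of $t\mapsto t(1-\log t)$ on $(0,1]$. Put $r_0=r(\bar v_2)$ and $A=r'(\bar v_2)=1/\log(1/r_0)$. The tangent to $r$ at $\bar v_2$ is $\ell(x)=A(x-r_0)$.

At $\kappa=1$ we have $\bar v_k=e^{-20}\sum_{n\le k}20^n/n!$. So $e^{20}(\bar v_1,\bar v_2,\bar v_3)=(21,221,4663/3)$ and $1\le e^{20}r_0\le21$. Since $71<(1554-21)/20$, we get
\begin{equation}\label{gap}
\frac{\bar v_2+3\bar v_1}4<\ell(\bar v_3).
\end{equation}
Fix $\kappa<1$ close enough to one that \eqref{gap} still holds.

By Lemma \ref{cert}(c), $\Pi_2(p)\ge\bar v_1$. Also $\Pi_1(p)\ge r_0$. To see this, take Du's one-buyer mechanism
\[
q(m)=m/k,\qquad P(m)=Ar_0\big((1+1/(Ak))^m-1\big),\qquad m=0,\dots,k .
\]
For $m<k$ it has $P(m)+Ak\,[U(v,m+1)-U(v,m)]=\ell(v)$, and $P(k)\to\ell(1)$ as $k\to\infty$. Its guarantee is thus at least $\ell(\bar v_2)-o(1)=r_0-o(1)$.

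\emph{Step 2: the signals.} For $\beta\ge0$, put
\[
f_\beta(s)=e^{-s-\beta s^2/2},\qquad N_\beta=\int_0^\infty sf_\beta(s)\,ds,\qquad Y_\beta=\int_0^\infty s^2f_\beta(s)\,ds .
\]
Let the signals $(x_1,x_2)\in\R_+^2$ have density $f_\beta(s)/N_\beta$, where $s=x_1+x_2$. Define $\tau_\beta$ by
\[
\int_0^{\tau_\beta(s)}g_2(x)\,dx=\frac1{N_\beta}\int_0^sxf_\beta(x)\,dx,
\]
and let the value be $w_\beta(s)=w(\tau_\beta(s))$. Its law is $p$.

A likelihood-ratio comparison gives $\tau_\beta(s)\ge s$, so $w_\beta=1$ on $[20,\infty)$. Taking square roots in the defining equation shows that $\tau_\beta(s)$ is continuously differentiable in $(s,\beta)$, including at $s=0$ and $\beta=0$. Hence $\tau_\beta'\to1$ uniformly on $[0,20]$ as $\beta\to0$. Since $\kappa<1$, the function $w_\beta f_\beta$ is nonincreasing for small $\beta$.

Let $V_\beta=\int_0^\infty w_\beta f_\beta\,ds$, so that $V_0=\bar v_1$, $N_0=1$ and $Y_0=2$. At $\beta=0$, differentiation gives $\partial_\beta N_\beta=-3$ and $\partial_\beta\tau_\beta(s)=(s^2+3s)/2$. Integrating by parts,
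\[
\partial_\beta V_\beta\big|_{\beta=0}=\int_0^\infty\Big(w'(s)\frac{s^2+3s}2-w(s)\frac{s^2}2\Big)e^{-s}ds=\frac{\bar v_2-3\bar v_1}2 .
\]
Therefore $(V_\beta-N_\beta\bar v_1)/(\beta Y_\beta)\to(\bar v_2+3\bar v_1)/4$.

Let $p'$ be the law of the value after the signal density is reweighted by $x_i$. It is the law of $w_\beta(s)$ under the density $s^2f_\beta(s)/Y_\beta$, and its mean $\bar v'$ tends to $\bar v_3$. By \eqref{gap}, we can fix a small $\beta>0$ and a number $d>0$ such that
\begin{equation}\label{gap2}
\frac{V_\beta-N_\beta\bar v_1}{\beta Y_\beta}\le\ell(\bar v')-3d .
\end{equation}

\emph{Step 3: a joint bound on three revenues.} Take any mechanism. With these signals it has a Bayes Nash equilibrium, since actions are finite, payoffs are bounded, and the signal distribution is absolutely continuous with respect to the product of its marginals \citep{MW}. Let $q_i(x)$ and $P_i(x)$ be the equilibrium expected allocations and payments. Let $q_1(m_1,x_2)$ and $P_1(m_1,x_2)$ be their values when buyer 1 sends $m_1$, and put
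\[
u(x_1)=\max_{m_1}\int_0^\infty\big[w_\beta(s)q_1(m_1,x_2)-P_1(m_1,x_2)\big]f_\beta(s)\,dx_2 .
\]
This is the maximum of finitely many continuously differentiable functions that vanish at infinity, and $u(0)\ge0$ by opting out. Wherever $u$ is differentiable, its derivative is that of any maximizing function. So
\[
0\ge\int_0^\infty u'=\iint\big[(w_\beta f_\beta)'(s)\,q_1(x)-f_\beta'(s)\,P_1(x)\big]\,dx .
\]
Add the same inequality for buyer 2. Using $q_1+q_2\le1$ and $(w_\beta f_\beta)'\le0$, we get
\[
\iint(1+\beta x_1+\beta x_2)f_\beta(s)\,(P_1+P_2)(x)\,dx\le-\int_0^\infty s\,(w_\beta f_\beta)'(s)\,ds=V_\beta .
\]
Let $R_{12}$ be the equilibrium revenue, and let $R_i$ be the revenue from the same strategies after reweighting by $x_i$. The last inequality says that
\[
N_\beta R_{12}+\beta Y_\beta\,\frac{R_1+R_2}2\le V_\beta .
\]
If $R_{12}\le\bar v_1-d\beta Y_\beta/N_\beta$, the set $\{1,2\}$ has the required shortfall. Otherwise \eqref{gap2} gives $R_i\le\ell(\bar v')-2d$ for some $i$. This is the revenue of an $\{i\}$-equilibrium under $p'$.

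\emph{Step 4: restoring the prior.} The measure $p'$ has a bounded density with respect to $p$. So for small $\lambda>0$, the measure $p''=(p-\lambda p')/(1-\lambda)$ is a prior. Let $\bar v''$ be its mean and $r''=r(\bar v'')$.

The function $t\,p((t,1])$ equals $t$ for $t\le e^{-20\kappa}$. It equals $(1+s)e^{-(1-\kappa)s-20\kappa}$ at $t=w(s)$ for $0\le s<20$. Since $\kappa>20/21$, its slope on $(0,1)$ is bounded below by a positive constant. Both $p$ and $p'$ have bounded Lebesgue densities on $(0,1)$. Hence $t\,p''((t,1])$ is increasing on $(0,1)$ for small $\lambda$.

Consequently $p''((t,1])-\min\{1,r''/t\}$ is first nonpositive and then nonnegative on $(0,1)$. Its integral is zero by the definition of $r''$. Thus $p''$ is a mean-preserving spread of the distribution on $[0,1]$ whose survival function on $(0,1)$ is $\min\{1,r''/t\}$. As in \citet{RS}, give buyer $i$ a signal whose posterior mean has the latter distribution, and let everyone else opt out. No posted price earns more than $r''$, and a posted price is optimal against one buyer. So there is an $\{i\}$-equilibrium under $p''$ with revenue at most $r''$.

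Mixing the two $\{i\}$-equilibria gives one under $p$, with revenue at most
\[
\lambda\big(\ell(\bar v')-2d\big)+(1-\lambda)\,r\Big(\frac{\bar v_2-\lambda\bar v'}{1-\lambda}\Big)=r_0-2d\lambda+O(\lambda^2).
\]
Fix $\lambda$ so small that this is at most $r_0-d\lambda$. The theorem holds with $\epsilon_0=\min\{d\lambda,\ d\beta Y_\beta/N_\beta\}$. \qed

\section{Generalization}

The mechanism of Theorem \ref{main} also covers a random set of optimizing buyers. Suppose a state $\xi$ with finitely many values determines a set $S_\xi$ of at least two buyers who observe $\xi$ and best respond. Let $p_\xi$ be the law of the value given $\xi$. Conditional on $\xi$, play is an $S_\xi$-equilibrium under $p_\xi$. So expected revenue is at least $\E[\Pi_{|S_\xi|}(p_\xi)]-\epsilon$.

Nor does the theorem use the preferences of the buyers outside $S$. Suppose that optimizing buyers fall into fixed classes, unknown to the designer, and that each class has its own common value in $[0,1]$. Then the mechanism obtains, up to $\epsilon$, the optimal guarantee of every class with at least two members. If one class always has the highest value, \eqref{rate} shows that revenue comes within $\epsilon$ of the full surplus as that class grows.

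\section{Conclusion}

When at least two buyers optimize, the designer loses arbitrarily little by not knowing who they are, how many they are, or what the prior is. A lone optimizing buyer cannot be covered at no cost.

Theorem \ref{main} is an existence result. The payments come from a linear program, they may be large and of either sign, and we give no bound on the number of messages. We do not know whether the same guarantee can be reached with payments in $[0,1]$, or whether the analogous statement holds when the optimizing buyers have general interdependent values.

\appendix
\section*{Appendix}
\section{Proof of Lemma \ref{cert}}

\emph{(a)} Fix a mechanism for $K$ buyers. For rates $\alpha_i(m_i'\mid m_i)\ge0$, Du's virtual revenue is
\[
\Rev_\alpha(v,m)=\sum_i\Big(P_i(m)+\sum_{m_i'}\alpha_i(m_i'\mid m_i)\big[U_i(v,m_i',m_{-i})-U_i(v,m)\big]\Big).
\]
The supremum of $\E_\mu[\Rev_\alpha]$ over $\alpha$ is the expected revenue if $\mu$ is an equilibrium, and $+\infty$ otherwise. The distributions with marginal $p$ form a weakly compact convex set, and $\E_\mu[\Rev_\alpha]$ is continuous and affine in each of $\mu$ and $\alpha$. By the minimax theorem \citep{Sion}, the guarantee equals $\sup_\alpha\int\gamma_\alpha\,dp$, where $\gamma_\alpha(v)=\min_m\Rev_\alpha(v,m)$.

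Fix $\alpha$. Run independent Markov chains on the $M_i$ with rates $\alpha_i$, started at the opt-out messages. Let $\bar q_i(x)$ and $\bar P_i(x)$ be the expected allocation and payment when the chains are read at the times $x=(x_1,\dots,x_K)$. These functions are bounded, have bounded derivatives, and vanish when $x_i=0$. By the forward equation,
\[
\sum_i\Big(\bar P_i+v\frac{\partial\bar q_i}{\partial x_i}-\frac{\partial\bar P_i}{\partial x_i}\Big)\ge\gamma_\alpha(v).
\]
Let $Q(s)$ and $T(s)$ be the averages of $\sum_i\bar q_i$ and $\sum_i\bar P_i$ over the simplex $\{x\ge0:\sum_ix_i=s\}$. By the divergence theorem, the integral of $\sum_i\partial\bar q_i/\partial x_i$ over $\{x\ge0:\sum_ix_i\le s\}$ is $s^{K-1}Q(s)/(K-1)!$. Differentiating in $s$, its average over the simplex is $D_KQ(s)$. The same holds for payments. So $(Q,T,\gamma_\alpha)$ is a certificate.

\medskip
\emph{(b)} Take a certificate, and let $v_0$ maximize $\gamma$. Put
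\[
\tilde Q(s)=\max_{u\in[0,1]}u^{K-1}Q(us),\qquad\tilde T=T+v_0(\tilde Q-Q).
\]
Both functions are bounded and Lipschitz, $Q\le\tilde Q\le1$, and $D_K\tilde Q\ge0$. On the set $\{\tilde Q=Q\}$, the left side of \eqref{certdef} is unchanged almost everywhere. On the open set $\{\tilde Q>Q\}$ we have $D_K\tilde Q=0$, so the new left side does not depend on $v$. At $v_0$ it equals $\tilde T+D_K(v_0Q-T)\ge\gamma(v_0)$. Thus $(\tilde Q,\tilde T,\gamma)$ is a certificate whose left side is nondecreasing in $v$.

Let $\eta=1/n$ and replace $\tilde T$ by $\tilde T-\eta\tilde Q$. The new left side at $v$ is the previous one at $v+\eta$, minus $\eta\tilde Q$. It is therefore at least
\[
\max\{\gamma(v'):v'\in[0,1],\ v'\le v+\eta\}-\eta .
\]
Let $\hat\gamma$ take this value on the grid $V=\{0,\eta,\dots,1\}$ and be linear in between. Since the left side is affine in $v$, we get a certificate with $\hat\gamma\ge\gamma-\eta$.

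For functions that are linear between grid points, $\int\hat\gamma\,dp$ depends on $p$ only through its mean-preserving rounding $\hat p\in\Delta(V)$. The supremum of this integral over such certificates is a finite convex function of $\hat p$. A finite convex function on a simplex is upper semicontinuous \citep[Theorem 10.2]{Rock}. Hence the set of $\hat p$ at which a given certificate falls short of the supremum by less than $\eta$ is open. Finitely many of these sets cover $\Delta(V)$. Take $2\eta\le\epsilon$.

\medskip
\emph{(c)} Let $Q(s)=\min\{s/\eta,1\}$ and $z=D_KQ$. Then $z$ is bounded, nonnegative and nonincreasing, and equals $(K-1)/s$ for $s>\eta$. The pair $(w(\Gamma_K),z(\Gamma_K))$ is oppositely ordered, so it minimizes the expected product among all couplings of its marginals. By Kantorovich duality for a continuous cost on compact sets \citep{Villani}, there is a continuous $\gamma$ with
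\[
\int\gamma\,dp+\E[h(z(\Gamma_K))]=\E[w(\Gamma_K)z(\Gamma_K)].
\]
Add a constant to $\gamma$ so that the second term is zero, and put
\[
T(s)=\frac1{g_K(s)}\int_0^sh(z)g_K=-\frac1{g_K(s)}\int_s^\infty h(z)g_K .
\]
The first expression is $O(s)$ near zero, and the second is bounded near infinity. Also $D_KT-T=h(z)$. So $T$ is bounded and Lipschitz, and \eqref{hform} holds. Since $(K-1)g_K(s)/s=g_{K-1}(s)$, we obtain $\Psi_K(p)\ge\int_\eta^\infty wg_{K-1}$. Let $\eta\to0$.

Finally, $g_K-g_{K-1}=-g_K'$ and $0\le w\le1$. Hence
\[
\E[w(\Gamma_K)]-\E[w(\Gamma_{K-1})]\le\max_sg_K(s)=\frac{(K-1)^{K-1}e^{-(K-1)}}{(K-1)!}\le\frac1{\sqrt{2\pi(K-1)}},
\]
by Stirling's inequality. \qed

\end{document}
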